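\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Bell}{Bell}
\DeclareMathOperator{\Tj}{Tj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hilb}{Hilb}

\begin{document}

\title{Counting singular planar curves in $\PP^3$ by torus localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How many degree $d$ curves in $\PP^3$ lie in a plane, have $\delta$ nodes and one further singularity of codimension $c$, and meet the appropriate number of generic lines and points? N.~Das and R.~Mukherjee answered this question for $\delta+c\le 4$ and $d\ge c+2\delta$, by working out how singular points collide and what each collision contributes to an Euler class. We give a short proof in which no such contribution has to be found. A comparison of two line bundles on $\PP^2$ by torus localization shows that the answer is governed by a few polynomials of degree at most three. The symmetries of the normal forms then determine these polynomials. The result is a single closed formula, valid in the larger range $d\ge c+\delta$.
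\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

It is a classical problem to count the plane curves of degree $d$ that have prescribed singularities and pass through generic points. This paper is about the version in which the plane itself moves in $\PP^3$. We begin with the singularities involved.

\begin{defn}
A curve on a smooth complex surface has type $A_j$, respectively $D_4$, at a point if its equation there is $y^2+x^{j+1}$, respectively $x^3+y^3$, up to a unit and a change of local coordinates. The subscript of a type $\X$ is its \emph{codimension} $c_\X$. A \emph{list} is a nonempty sequence $\alpha=(\X_1,\dots,\X_k)$ of types with $|\alpha|:=\sum c_{\X_i}\le 4$. The curve has \emph{type $\alpha$ at} $q=(q_1,\dots,q_k)$ if the $q_i$ are distinct and it has type $\X_i$ at $q_i$.
\end{defn}

Let $N_d(\alpha;r,s)$ be the number of degree $d$ curves in $\PP^3$ that lie in a plane, meet $r$ generic lines, contain $s$ generic points, and have type $\alpha$ at an ordered tuple of marked points. Here
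\[
r+2s=\tfrac{d(d+3)}2+3-|\alpha| .
\]

When all the singularities are nodes, these numbers follow from the work of S.~Kleiman and R.~Piene \cite{KP} and of T.~Laarakker \cite{La}. The main theorem of N.~Das and R.~Mukherjee \cite{DM} gives a formula for $N_d(A_1^\delta\X;r,s)$ when $\delta+c_\X\le4$ and $d\ge c_\X+2\delta$. They impose the singularities one condition at a time. At each step they determine the limits in which marked points collide, and find the multiplicity of each limit by solving local equations. A second approach is M.~Kazarian's theory of residual polynomials \cite{Kaz}. There the computation is easy once the polynomials are known to exist, and the difficulty lies in their existence. Kazarian's argument uses complex cobordism. The algebraic existence theorem of T.~Ohmoto \cite{Oh} uses algebraic cobordism and Vishik's theorem on cohomology operations.

We prove the theorem of \cite{DM} without the collision analysis and without these existence theorems. To state the formula, suppose that a quantity $x_\beta$ is given for each list $\beta$, and put
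\[
\Bell_\alpha(x):=\sum_{\{I_1,\dots,I_l\}}x_{\alpha_{I_1}}\cdots x_{\alpha_{I_l}} .
\]
The sum runs over the partitions of $\{1,\dots,k\}$ into nonempty blocks, and $\alpha_I$ is the sublist indexed by $I$. In three variables $t_1,t_2,v$, put
\[
e:=v(v-t_1)(v-t_2),\qquad h:=v-t_1-t_2,\qquad w:=(v-2t_1)(v-2t_2),
\]
and define the following polynomials, in which the order of a list is immaterial:
\begin{equation}\label{R}
\begin{aligned}
R_{A_1}&=1, & R_{A_4}&=h(6h-v)(4h-v)-3hw,\\
R_{A_2}&=2h, & R_{D_4}&=hw,\\
R_{A_1^2}&=-6h-v, & R_{A_1A_3}&=-120h^3+32h^2v-2hv^2+6hw,\\
R_{A_3}&=h(6h-v), & R_{A_2^2}&=-120h^3+30h^2v-3hv^2+9hw,\\
R_{A_1A_2}&=-24h^2, & R_{A_1^2A_2}&=720h^3-96h^2v+12hv^2-36hw,\\
R_{A_1^3}&=120h^2+16hv+2v^2,\quad & R_{A_1^4}&=-5040h^3+120h^2v-132hv^2-6v^3+234hw.
\end{aligned}
\end{equation}

\begin{thm}\label{main}
Let $b_\beta\in\mathbb Z[d,a]$ be the coefficient of $H^3$ in $(a+H)\,e\,R_\beta$ after the substitution
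\[
v=1+dH,\qquad t_1+t_2=3H-a,\qquad t_1t_2=3H^2-2aH+a^2 .
\]
If $|\alpha|\le4$ and $d\ge|\alpha|$, then $N_d(\alpha;r,s)$ is the coefficient of $a^{3-s}$ in
\[
(1-a)^{\binom{d+2}3}\,(1+da)^r\,\Bell_\alpha(b).
\]
\end{thm}

For $\alpha=A_1^\delta\X$ this gives the main theorem of \cite{DM}, with the bound $d\ge c_\X+2\delta$ lowered to $d\ge c_\X+\delta$. For nodal curves meeting lines, that bound was obtained in \cite{La}. The case of two cusps, which is not treated in \cite{DM}, comes with no extra work.

The proof attaches to $\alpha$ a torus equivariant class on $(\CC^2)^k$, which is a polynomial in $t_1,t_2,v$. Localization on $\PP^2$ shows that the logarithm of the generating function of these classes has at most simple poles. This gives the existence of the $R_\beta$ (section \ref{pf_exist}). The class vanishes at the weights of any normal form of codimension at most $|\alpha|$ that is not of type $\alpha$. These zeros and one normalization for each single type determine the $R_\beta$ (section \ref{pf_rec}).

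\begin{rem}
The shape of the formula and the residual polynomials are due to Kazarian \cite{Kaz}, and for nodes to Kleiman and Piene \cite{KP}. Finding such polynomials from the symmetries of normal forms is R.~Rim\'anyi's restriction method \cite{Ri}, applied to multisingularities in \cite{Kaz}. Taking closures in a Hilbert scheme goes back to L.~G\"ottsche \cite{Go}; see also \cite{LT,Re,Oh}. The factorization over torus fixed points is familiar from \cite{EGL}, and G.~B\'erczi \cite{Be} obtains residue formulas for related integrals. Analogous bounds on the poles of a logarithm appear in \cite{NY,GM}. Proposition \ref{codim} follows the idea of \cite[Proposition 2.1]{KST}. Our contribution is the short existence argument of section \ref{pf_exist} and the resulting proof of Theorem \ref{main}. No result of the papers named in this remark, or of \cite{DM}, is used in that proof.
\end{rem}

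\section{Setup and Notation}

Let $\OO$ be the ring of holomorphic germs at a point $q$ of a surface and $\mm$ its maximal ideal. For $f\in\OO$, put $\Tj(f):=(f,f_x,f_y)$ and $\tau(f,q):=\dim\OO/\Tj(f)$. For a section $f$ of a line bundle, $\tau(f)$ is the sum of $\tau(f,q)$ over all points. It is infinite if $f$ is zero or defines a nonreduced curve.

We fix the following normal forms $f_\X$, gradings in which $f_\X$ has degree $1$, and monomial bases $g_1,\dots,g_{c_\X}$ of $\CC[x,y]/(\partial_xf_\X,\partial_yf_\X)$. Every $g_j$ has degree less than $1$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
\X&f_\X&(\deg x,\deg y)&\text{basis}\\ \hline
A_1&xy&(\frac12,\frac12)\ \text{ or }\ (\frac13,\frac23)&1\\
A_j\ (j=2,3,4)&y^2+x^{j+1}&(\frac1{j+1},\frac12)&1,x,\dots,x^{j-1}\\
D_4&x^3+y^3&(\frac13,\frac13)&1,x,y,xy
\end{array}
\]
We call $(t_1,t_2,v)=(\deg x,\deg y,1)$ a \emph{test point} of $\X$. There are six test points in all.

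We use three textbook facts about germs; see \cite[\S I.2 and \S II.1]{GLS} and \cite[Part II]{AGV}. Orbits are taken under coordinate changes and multiplication by units.
\begin{enumerate}
\item[(S1)] A singular germ with $\tau\le4$ has one of the five types above, and $\tau=c_\X$. Each of these types is determined by the $5$-jet. The $4$-jets of multiplicity $2$ or $3$ form finitely many orbits.
\item[(S2)] The orbit of a singular germ $f$ in $\OO/\mm^j$ is smooth and locally closed, and its tangent space is the image of $(f)+\mm(f_x,f_y)$. In particular, the orbit of $f_\X$ in $\OO/\mm^6$ has codimension $c_\X+2$.
\item[(S3)] The family $F_u:=f_\X+\sum u_jg_j$ is versal: every deformation of the curve germ $f_\X=0$ is isomorphic to a pullback of the family $F_u=0$.
\end{enumerate}
If $f$ moves with velocity $g$ and $q$ moves with velocity $(\xi_1,\xi_2)$, then the germ of $f$ centred at $q$ moves with velocity
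\begin{equation}\label{vel}
g+\xi_1f_x+\xi_2f_y .
\end{equation}
We also need the following.
\begin{enumerate}
\item[(S4)] A subscheme $Z\subset\PP^2$ of length at most $d+1$ imposes independent conditions on forms of degree $d$.
\end{enumerate}
Indeed, in an affine chart containing $Z$, the image in $\OO_Z$ of the polynomials of degree at most $j$ grows strictly with $j$ until it is all of $\OO_Z$.

We write $A_G^*$ for equivariant Chow groups with rational coefficients, which carry the usual operations of intersection theory \cite{EG1,Fu}. The localization formula \cite{EG2} says the following. If a torus acts on a smooth projective variety with finitely many fixed points, then the integral of an equivariant class $\gamma$, which is a polynomial in the weights, is the sum over the fixed points $p$ of $\gamma|_p$ divided by the product of the tangent weights at $p$.

Finally, $\Bell_\alpha(x)$ is $x_\alpha$ plus a sum of products of terms $x_\beta$ with $\beta$ shorter than $\alpha$. Hence each $x_\alpha$ is a polynomial without constant term in the $\Bell_\beta(x)$. With $\Bell_\emptyset:=1$, expanding the products gives
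\begin{equation}\label{add}
\Bell_\alpha(x+x')=\sum_{I\sqcup I'=\{1,\dots,k\}}\Bell_{\alpha_I}(x)\,\Bell_{\alpha_{I'}}(x').
\end{equation}

\section{Intersection Numbers}\label{int}

Let $\widehat\PP^3$ be the space of planes $\{\eta=0\}$ in $\PP^3$, and let $E\to\widehat\PP^3$ be the bundle with fibre $\ker\eta\subset\CC^4$. Write $a$ and $H$ for the hyperplane classes of $\widehat\PP^3$ and $\PP^3$. As in \cite{DM}, the space of planar degree $d$ curves is the bundle of lines $\DD:=\PP(\Sym^dE^*)$, and $\lambda:=c_1(\OO_\DD(1))$. Multiplication by $\eta$ gives an exact sequence
\[
0\to\OO(-1)\otimes\Sym^{d-1}(\CC^4)^*\to\OO\otimes\Sym^d(\CC^4)^*\to\Sym^dE^*\to0 ,
\]
so the Segre class of $\Sym^dE^*$ is $(1-a)^{\binom{d+2}3}$. Hence, for $\Phi$ homogeneous of degree $\dim\DD$,
\begin{equation}\label{segre}
\int_\DD\Phi(\lambda,a)=\text{the coefficient of $a^3$ in }(1-a)^{\binom{d+2}3}\,\Phi(1,a).
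\end{equation}

A curve $([f],[\eta])$ meets the line spanned by $z_1,z_2\in\CC^4$ exactly when $f(\eta(z_1)z_2-\eta(z_2)z_1)=0$. It contains the point $[z]$ exactly when $\eta(z)=0$ and $f(z)=0$. These two conditions therefore have classes
\begin{equation}\label{cond}
\lambda+da\qquad\text{and}\qquad\lambda a .
\end{equation}

The universal plane $\PP(E)\subset\widehat\PP^3\times\PP^3$ is a divisor of class $a+H$. To integrate along its fibres, we multiply by $a+H$ and take the coefficient of $H^3$. Its relative tangent bundle $W$ has $c(W)=(1+H)^4/(1+a+H)$, so
\begin{equation}\label{W}
c_1(W)=3H-a,\qquad c_2(W)=3H^2-2aH+a^2 .
\end{equation}

\section{Recursive Formulas}

We now state the four results from which Theorem \ref{main} follows. Throughout, $\alpha$ has $k$ entries and $n:=|\alpha|$. Let $S$ be $\PP^2$ or an affine chart of it, and let $L$ be a line bundle on $S$. Let a linear algebraic group $G$ act on $S$ by projective transformations, and compatibly on $L$.

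\begin{prp}\label{class}
There are classes $\gamma_\alpha\in A_G^{n+2k}(S^k)$ that are compatible with isomorphisms, with change of group and with restriction to invariant charts, and that have the following properties.
\begin{enumerate}
\item[(a)] If $\{1,\dots,k\}=I\sqcup I'$, then $\gamma_\alpha=\gamma_{\alpha_I}\times\gamma_{\alpha_{I'}}$ on the open set where $q_i\ne q_j$ for all $i\in I$ and $j\in I'$.
\item[(b)] Let $B$ be an invariant open subset of a finite dimensional invariant affine subspace of $H^0(S,L)$, and let
\[
M_\alpha(B):=\{(f,q)\in B\times S^k: f\text{ has type $\alpha$ at }q\}.
\]
Suppose that $\tau(f)\le n$ for all $f\in B$, and that $T_fB\to\bigoplus_i\OO_{q_i}/\Tj(f)$ is onto for all $(f,q)\in M_\alpha(B)$. Then $M_\alpha(B)$ is smooth, closed and of pure codimension $n+2k$ (possibly empty), and its class is the pullback of $\gamma_\alpha$.
\end{enumerate}
\end{prp}

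Let $T=(\CC^*)^3$ act on $\CC^2$ with weights $t_1,t_2$, and on the fibre of the trivial line bundle with weight $v$. The section $x^iy^j$ then has weight $v-it_1-jt_2$. In this case $\gamma_\alpha$ is a homogeneous polynomial $P_\alpha(t_1,t_2,v)$ of degree $n+2k$, symmetric in $t_1,t_2$.

\begin{thm}\label{exist}
There are homogeneous polynomials $R_\beta(t_1,t_2,v)$ of degree $|\beta|-1$, symmetric in $t_1,t_2$, such that for all $\alpha$
\begin{equation}\label{local}
\frac{P_\alpha}{(t_1t_2)^k}=\Bell_\alpha\Big(\frac{eR}{t_1t_2}\Big).
\end{equation}
For $S=\PP^2$, $L=\OO(d)$ and $G=GL_3\times\CC^*$, where $\CC^*$ scales $L$, we have
\begin{equation}\label{global}
\int_{(\PP^2)^k}\gamma_\alpha=\Bell_\alpha\Big(\int_{\PP^2}eR\Big).
\end{equation}
In \eqref{global}, $v$ is the equivariant class $c_1(L)$ and $t_1,t_2$ are the equivariant Chern roots of $T\PP^2$.
\end{thm}

\begin{thm}\label{rec}
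At a test point of any type $\X$ with $c_\X\le n$,
\begin{equation}\label{eqrec}
\Bell_\alpha(c_\X R)=
\begin{cases}\prod_j(1-\deg g_j)&\text{if }\alpha=(\X),\\ 0&\text{otherwise.}\end{cases}
\end{equation}
These equations determine the polynomials $R_\alpha$ recursively, and their solution is \eqref{R}.
\end{thm}

\begin{prp}\label{codim}
If $n\le4$ and $d\ge n$, then the forms $f$ with $\tau(f)>n$ have codimension greater than $n$ in $V:=H^0(\PP^2,\OO(d))$.
\end{prp}

\section{Proof of the formulas}

\subsection{Proof of Proposition \ref{class}: construction of $\gamma_\alpha$}

All we need to know about collisions is that they do not happen while $\tau\le n$. This is a consequence of Euler's identity.

\begin{lmm}\label{euler}
{\rm(i)} The versal family of $\X$ satisfies $\tau(F_u)\le c_\X$ on $\CC^2$, with equality only for $u=0$.

{\rm(ii)} Let $f^\nu\to f$ be polynomials of bounded degree on $\CC^2$, let $q^\nu\to q$ in $(\CC^2)^k$, and suppose that $f^\nu$ has type $\alpha$ at $q^\nu$. If $\tau(f)\le n$, then $f$ has type $\alpha$ at $q$.
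\end{lmm}

\begin{proof}
(i) Write $F=F_u$. The terms of top degree in $F_x,F_y$ are the partial derivatives of $f_\X$. By induction on the degree, the $g_j$ span $\CC[x,y]/(F,F_x,F_y)$, so $\tau(F)\le c_\X$. If $u\ne0$, then
\[
F-(\deg x)\,xF_x-(\deg y)\,yF_y=\sum_j(1-\deg g_j)\,u_jg_j
\]
is a nontrivial relation among the $g_j$ in this quotient, so the inequality is strict.

(ii) Let $p$ be one of the limit points $q_i$, and let $n_p$ be the sum of the $c_{\X_i}$ with $q_i=p$. The point $p$ is singular on $f$, so by (S1) it has one of our five types, say $\X$. Fix a large $\nu$. By (S3), the curve $f^\nu=0$ near $p$ is isomorphic to an open part of a curve $F_u=0$. Hence
\[
n_p\le\tau(F_u)\le c_\X=\tau(f,p).
\]
The left sides add up to $n$ and the right sides to at most $n$, so equality holds throughout. By (i), $u=0$. Since $f_\X$ has only one singular point, exactly one $q_i$ equals $p$, and $\X_i=\X$.
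\end{proof}

For distinct points $q_1,\dots,q_k$ of $\PP^2$, let $Z_q$ be the subscheme with ideal $\prod\mm_{q_i}^6$. It has length $21k$. Take the closure of the set of pairs $(q,Z_q)$ in $(\PP^2)^k\times\Hilb^{21k}(\PP^2)$, and let $K$ be the part of it lying over $S^k$. The projection $\rho:K\to S^k$ is proper, and it is an isomorphism where the points are distinct. For every $(q,Z)\in K$, the support of $Z$ is $\{q_1,\dots,q_k\}$.

Let $J\to K$ be the vector bundle with fibre $H^0(Z,L|_Z)$. Over distinct points, this fibre consists of $k$-tuples of $5$-jets. Let $C^\circ\subset J$ be the locus where the points are distinct and the $i$th jet has type $\X_i$ for each $i$. By (S2), it is smooth and locally closed of codimension $n+2k$. Let $C$ be its closure and $0$ the zero section of $J$. We define
\[
\gamma_\alpha:=\rho_*\,0^*[C].
\]
The compatibilities are immediate from the construction. Over the open set in (a), $Z$ is the disjoint union of two subschemes, one for $I$ and one for $I'$. There $K$, $J$ and $C$ are the products of the corresponding spaces for $\alpha_I$ and $\alpha_{I'}$. This proves (a).

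For (b), consider the section $\sigma(f,q,Z):=f|_Z$ of the pullback of $J$ to $B\times K$. All sections of a vector bundle induce the same Gysin map \cite[Corollary 6.5]{Fu}. So the pullback of $\gamma_\alpha$ to $B\times S^k$ is $\rho_*\sigma^*[B\times C]$.

We claim that $\sigma$ meets $C$ only in $C^\circ$. Suppose that $f|_Z\in C$, and work in an affine chart containing $Z$, with $L$ trivialized. Write $f|_Z$ as a limit of points $\varphi^\nu\in C^\circ$ lying over tuples $q^\nu$. The polynomials of a sufficiently large bounded degree map onto every fibre of $J$, and a surjection of vector bundles splits locally. So the $\varphi^\nu$ lift to polynomials $f^\nu\to f$. By (S1), $f^\nu$ has type $\alpha$ at $q^\nu$, and Lemma \ref{euler}(ii) proves the claim.

Thus $\rho$ identifies $\sigma^{-1}(C)$ with $M_\alpha(B)$, which is therefore closed. By (S2) and \eqref{vel}, the tangent spaces of the orbits together with the motions of the points span the image of $\bigoplus_i\Tj(f)$ in the fibre of $J$. By hypothesis, $T_fB$ spans the quotient. So $\sigma$ is transverse to $C^\circ$, and (b) follows. \qed

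\subsection{Proof of Theorem \ref{exist}: existence of $R_\alpha$}\label{pf_exist}

Define $Q_\beta\in\QQ[t_1^{\pm1},t_2^{\pm1},v]$ recursively by
\[
P_\alpha/(t_1t_2)^k=\Bell_\alpha(Q).
\]
Then $Q_\alpha$ is homogeneous of degree $n$ and symmetric in $t_1,t_2$. We must show that $t_1t_2Q_\alpha$ is a polynomial divisible by $e$.

The sections $1$, $x$ and $y$ have no singular points. They are fixed by the subtori $v=0$, $v=t_1$ and $v=t_2$ respectively. Proposition \ref{class}(b), with $B$ a single point, shows that every $P_\beta$ vanishes on these three hyperplanes. Hence $e$ divides every $P_\beta$, and so it divides every $Q_\beta$ in $\QQ[t_1^{\pm1},t_2^{\pm1},v]$.

Now extend the action of $T$ to $\PP^2$. The fixed points $p_0,p_1,p_2$ have tangent weights
\[
(t_1,t_2),\qquad(-t_1,\,t_2-t_1),\qquad(-t_2,\,t_1-t_2).
\]
Given an equivariant line bundle $L$, let $P_\beta(p_j)$ and $Q_\beta(p_j)$ denote the values at the weights of $T_{p_j}\PP^2$ and $L|_{p_j}$. A fixed point of $(\PP^2)^k$ is a decomposition $\{1,\dots,k\}=I_0\sqcup I_1\sqcup I_2$. By Proposition \ref{class}(a) and restriction to the three standard charts, $\gamma_\alpha$ restricts there to $\prod_jP_{\alpha_{I_j}}(p_j)$, where $P_\emptyset=1$. The localization formula and \eqref{add} give
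\begin{equation}\label{loc}
\int_{(\PP^2)^k}\gamma_\alpha=\sum_{I_0,I_1,I_2}\ \prod_{j=0}^2\Bell_{\alpha_{I_j}}\big(Q(p_j)\big)=\Bell_\alpha\big(Q(p_0)+Q(p_1)+Q(p_2)\big).
\end{equation}
The left side is a polynomial for every $\alpha$. Hence $Q_\alpha(p_0)+Q_\alpha(p_1)+Q_\alpha(p_2)$ is a polynomial too.

Apply this to the trivial bundle, with weights $(v,v,v)$ at the three fixed points, and to $\OO(1)$, with weights $(v+t_1,\ v,\ v+t_1-t_2)$. Subtract the two results. The terms at $p_1$ cancel, and the denominators at $p_2$ involve only $t_2$ and $t_1-t_2$. Therefore
\begin{equation}\label{diff}
Q_\alpha(t_1,t_2,v+t_1)-Q_\alpha(t_1,t_2,v)
\end{equation}
has no pole along $t_1=0$.

If $Q_\alpha\ne0$, let $t_1^{-m}\phi(t_2,v)$ be its term of lowest order in $t_1$. Since $v$ divides $\phi$, we have $\partial_v\phi\neq0$. The term of lowest order in \eqref{diff} is then $t_1^{1-m}\partial_v\phi$, so $m\le1$. By symmetry the same bound holds for $t_2$. Thus $t_1t_2Q_\alpha$ is a polynomial, and it is divisible by $e$ because $e$ is prime to $t_1t_2$. This proves \eqref{local}.

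By localization once more, $\sum_jQ_\beta(p_j)=\int_{\PP^2}eR_\beta$. So \eqref{loc} gives \eqref{global} for a maximal torus of $GL_3\times\CC^*$. This suffices, because restriction to a maximal torus is injective on $A_G^*(\mathrm{pt})$. \qed

\subsection{Proof of Theorem \ref{rec}: computation of $R_\alpha$}\label{pf_rec}

Take a one-parameter subgroup of $T$ whose weights are proportional to a test point of $\X$. It fixes $f_\X$. All the identities are homogeneous, so we may evaluate them at the test point itself. There $e/(t_1t_2)=(1/t_1-1)(1/t_2-1)=c_\X$.

If $\alpha\ne(\X)$, apply Proposition \ref{class}(b) to $B=\{f_\X\}$. The set $M_\alpha(B)$ is empty, so $P_\alpha=0$ at the test point. If $\alpha=(\X)$, apply it to the versal family $B=\{F_u\}$. By Lemma \ref{euler}(i), the hypotheses hold and $M_\alpha(B)$ is the origin of $B\times\CC^2$. Its class is the product of the weights, which is $t_1t_2\prod_j(1-\deg g_j)$. In both cases \eqref{eqrec} follows from \eqref{local}.

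Once the shorter lists are known, \eqref{eqrec} prescribes the values of $R_\alpha$ at the test points with $c_\X\le n$. These values determine $R_\alpha$. Indeed, a form of degree $n-1\le3$ that is symmetric in $t_1,t_2$ can be written as $\phi(v,h)+w\,\psi(v,h)$, where $\psi$ has degree $n-3$ (and is zero if $n\le2$). Suppose that it vanishes at those points. The types $A_1,\dots,A_n$ have test points with $w=0$ and with $n$ different values of $h$, so $\phi=0$. The second test point of $A_1$ has $w\ne0$ and $h=0$. If $n=4$, we also have the test point of $D_4$, where $w\neq0$ and $h\ne0$. So $\psi=0$.

It remains to see that the polynomials \eqref{R} take the prescribed values. For a single type, $R_\X$ must vanish at the other test points of codimension at most $c_\X$. At its own test point it must equal $c_\X^{-1}\prod_j(1-\deg g_j)$, which is $1,\frac13,\frac18,\frac6{125},\frac1{27}$ for $A_1,A_2,A_3,A_4,D_4$. In particular $R_{A_1}=1$. The table lists the values of the other polynomials \eqref{R}. For each longer list, the last column is the value that \eqref{eqrec} prescribes in the columns with $c:=c_\X\le|\alpha|$.
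\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|ccccc|l}
\X&A_1&A_2&A_3&A_4&D_4&\\ \hline
c&1&2&3&4&4&\\
h&0&\frac16&\frac14&\frac3{10}&\frac13&\\
hw&0&0&0&0&\frac1{27}&\\ \hline
R_{A_2}&0&\frac13&\frac12&\frac35&\frac23&\\
R_{A_1^2}&-1&-2&-\frac52&-\frac{14}5&-3&-c\\ \hline
R_{A_3}&0&0&\frac18&\frac6{25}&\frac13&\\
R_{A_1A_2}&0&-\frac23&-\frac32&-\frac{54}{25}&-\frac83&-cR_{A_2}\\
R_{A_1^3}&2&8&\frac{27}2&\frac{88}5&\frac{62}3&-3cR_{A_1^2}-c^2\\ \hline
R_{A_4}&0&0&0&\frac6{125}&0&\\
R_{D_4}&0&0&0&0&\frac1{27}&\\
R_{A_1A_3}&0&0&-\frac38&-\frac{24}{25}&-\frac43&-cR_{A_3}\\
R_{A_2^2}&0&-\frac29&-\frac34&-\frac{36}{25}&-\frac{16}9&-c(R_{A_2})^2\\
R_{A_1^2A_2}&0&\frac83&\frac{33}4&\frac{72}5&\frac{56}3&-c(2R_{A_1A_2}+R_{A_2}R_{A_1^2})-c^2R_{A_2}\\
R_{A_1^4}&-6&-48&-\frac{441}4&-\frac{4272}{25}&-\frac{644}3&-c\big(4R_{A_1^3}+3(R_{A_1^2})^2\big)-6c^2R_{A_1^2}-c^3
\end{array}
\]
In every row the values are the prescribed ones. \qed

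\subsection{Proof of Proposition \ref{codim}: the degree bound}

If $\tau(f)>n$, then $f$ has $l\le n+1$ distinct singular points with $\sum\tau(f,q_i)>n$. For each $l$, such tuples $(f,q_1,\dots,q_l)$ form a constructible set. By (S1), we can cut this set into finitely many smooth pieces on each of which, for every $i$, one of two things holds: the $4$-jet at $q_i$ stays in one orbit, or the multiplicity at $q_i$ is always at least $4$.

Let $g\in V$ be the velocity of $f$ along a tangent vector to a piece. By \eqref{vel} and (S2), the germ of $g$ at $q_i$ lies in $\Tj(f)+\mm^5$ in the first case and in $\mm^3$ in the second. Both ideals have colength at least $\min(\tau(f,q_i),5)$. For $\mm^3$ the colength is $6$. For the other ideal, the chain $\Tj(f)+\mm^j$ decreases strictly until it reaches $\Tj(f)$, by Nakayama's lemma.

Since $n+1\le5$, all these velocities $g$ vanish on a subscheme of length $n+1$ that depends only on the point of the piece. By (S4), they lie in a subspace of $V$ of codimension $n+1$. So the projection from each piece to $V$ has rank at most $\dim V-n-1$ everywhere, and its image has at most that dimension. \qed

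\subsection{Proof of Theorem \ref{main}: computation of $N_d(\alpha;r,s)$}

Let $U\subset V$ and $\DD^\circ\subset\DD$ be the sets where $\tau\le n$. They are open, since $\tau$ is upper semicontinuous. Let $M\subset\DD^\circ\times(\PP^3)^k$ be the space of curves with marked points of type $\alpha$, and let $\pi$ be the projection to $\DD$. By (S4), Proposition \ref{class}(b) applies to $B=U$ and $G=GL_3\times\CC^*$. So the pushforward of $[M_\alpha(U)]$ to $U$ is given by \eqref{global}.

Let $\mathrm{Fr}$ be the space of linearly independent triples in $\CC^4$. The group $G$ acts freely on $\mathrm{Fr}\times U$ with quotient $\DD^\circ$, and $M$ is the quotient of $\mathrm{Fr}\times M_\alpha(U)$. Under this construction $T\PP^2$ becomes $W$, and $L$ becomes $\OO_\DD(1)\otimes\OO_{\PP^3}(d)$. Hence $M$ is smooth of dimension $r+2s$ and closed in $\DD^\circ\times(\PP^3)^k$, and on $\DD^\circ$ we have
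\begin{equation}\label{cycle}
\pi_*[\overline M]=\Bell_\alpha(\tilde b).
\end{equation}
Here $\overline M$ is the closure of $M$ in $\DD\times(\PP^3)^k$. The class $\tilde b_\beta$ is the integral of $eR_\beta$ along the planes, with $v=\lambda+dH$ and with $t_1,t_2$ the Chern roots of $W$. Both sides of \eqref{cycle} have codimension $n$, while $\DD\setminus\DD^\circ$ has codimension greater than $n$ by Proposition \ref{codim}. So \eqref{cycle} holds on all of $\DD$.

Next we impose the lines and points. Let $\Lambda$ be the space of all choices of $r$ lines and $s$ points. The choices met by a given curve have codimension $r+2s$ in $\Lambda$. Since $\dim(\DD\setminus\DD^\circ)<r+2s$, a generic choice is met by no curve outside $\DD^\circ$. Call a choice met by a curve of $M$ \emph{special} if one of its lines lies in the plane of the curve, or if one of its lines or points meets a singular point of the curve. The curve is reduced, so its special choices have codimension greater than $r+2s=\dim M$. Hence a generic choice is special for no curve of $M$.

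At the remaining incident pairs in $M\times\Lambda$, the incidence equations of section \ref{int} are transverse to zero, as one sees by moving one line or point at a time. By generic smoothness, they are transverse on $M$ for a generic choice. By \eqref{cond} and \eqref{cycle},
\[
N_d(\alpha;r,s)=\int_{\overline M}(\lambda+da)^r(\lambda a)^s=\int_\DD(\lambda+da)^r(\lambda a)^s\,\Bell_\alpha(\tilde b).
\]
This is also the intersection number of \cite{DM}, because marked curves lying over $\DD\setminus\DD^\circ$ contribute nothing to it. Finally, by section \ref{int}, setting $\lambda=1$ turns $\tilde b_\beta$ into $b_\beta$. The theorem now follows from \eqref{segre}. \qed

\section{Comparison with other results and low degree checks}

The checks in this section are not part of the proof.

\subsection{Comparison with Kleiman and Piene}
Put $w_1=-t_1-t_2$ and $w_2=t_1t_2$. For $k\le4$, the products $eR_{A_1^k}$ are then the polynomials $b_k(v,w_1,w_2)$ of \cite{KP}, which are reproduced in \cite[Section 7.1]{DM}. For example, $eR_{A_1^2}=-(7v+6w_1)(v^3+v^2w_1+vw_2)$.

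\subsection{Cuspidal cubics and nodal quartics}
For $d=3$ we have $b_{A_2}=24(1+a)^2$. The coefficient of $a^3$ in $24(1-a)^{10}(1+3a)^{10}(1+a)^2$ is $N_3(A_2;10,0)=17760$. For $d=4$ we have $b_{A_1}=27+36a$, which gives $N_4(A_1;16,0)=258300$. Both numbers appear in \cite[Section 7]{DM}.

\subsection{Quartics in codimension four}
Theorem \ref{main} gives the following values of $N_4(\alpha;13-2s,s)$, after division by the number of reorderings of singular points of equal type.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|rrrr}
\alpha&s=0&s=1&s=2&s=3\\ \hline
A_4&1906720&137840&8960&420\\
D_4&270880&19640&1280&60\\
A_1A_3&7026016&505592&32768&1536\\
A_2^2&2724624&195768&12672&594\\
A_1^2A_2&10613184&760368&49152&2304\\
A_1^4&3071796&219912&14208&666
\end{array}
\]
The rows $A_4$, $A_1A_3$ and $A_1^4$ agree with the polynomials of \cite[Section 8]{DM}. The row $A_1^2A_2$ agrees with the numbers of rational cuspidal quartics found by R.~Mukherjee and R.~Singh \cite{MS}, as quoted in \cite[Section 7.3]{DM}. For the last three of these four lists, $d=4$ is below the bound of \cite{DM} but within that of Theorem \ref{main}.

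\subsection{Triple points}
The polynomials printed for $D_4$ in Section 8 of the arXiv version of \cite{DM} give three times the row above. This factor corresponds to marking one of the three branches, as in the space $\mathcal PD_4$ of that paper. A direct count confirms our normalization. A cubic with an ordinary triple point consists of three concurrent lines, and $5\cdot3=15$ such cubics pass through five generic points of a plane. For $s=3$, Theorem \ref{main} gives the polynomial $15(d-2)^2$, while the printed one is $45(d-2)^2$.

\section{Explicit Formulas}

The coefficient extraction that defines $b_\beta$ can be done once for all lists. Substitute into \eqref{R}
\begin{gather*}
v=1+dH,\qquad h=1+a+(d-3)H,\\
w=1+2a+4a^2+\big(2d-6+(2d-8)a\big)H+(d^2-6d+12)H^2,
\end{gather*}
and write the result as $\sum_{j=0}^3R_{\beta,j}H^j$. Then $b_\beta=\sum_{j=0}^3R_{\beta,j}\,y_j$, where $y_j$ is the coefficient of $H^3$ in $(a+H)eH^j$:
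\begin{align*}
y_0&=(d-1)^2(3+da),& y_1&=(d-1)\big(3+(3d-1)a+da^2\big),\\
y_2&=1+(3d-2)a+(2d-1)a^2+da^3,& y_3&=a+a^2+a^3 .
\end{align*}
The sums over partitions that occur in Theorem \ref{main} are
\begin{align*}
\Bell_{\X}(b)&=b_\X,\\
\Bell_{\X\X'}(b)&=b_\X b_{\X'}+b_{\X\X'},\\
\Bell_{A_1^2\X}(b)&=\big((b_{A_1})^2+b_{A_1^2}\big)b_\X+2b_{A_1}b_{A_1\X}+b_{A_1^2\X},\\
\Bell_{A_1^4}(b)&=(b_{A_1})^4+6(b_{A_1})^2b_{A_1^2}+3(b_{A_1^2})^2+4b_{A_1}b_{A_1^3}+b_{A_1^4}.
\end{align*}

\end{document}
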